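# Poro-visco-elasticity of locking solids without hyperstress

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quasistatic, geometrically exact poro-visco-elasticity has global weak solutions in two and three dimensions without any second-gradient term. The viscous stress is frame-indifferent and linear in the rate of the Cauchy–Green tensor, and the mobility is degenerate. The free energy need not be convex in the deformation gradient in any sense. The material is assumed to lock: its energy blows up at a small limiting strain. Loads, initial energy, rotations and the time horizon are unrestricted. The key step is the higher integrability of the locking stress, which we derive from geometric rigidity by mollifying at radii adapted to the stress. A Gronwall argument at each material point then shows that the deformation gradients of regularized solutions converge strongly.

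## 1 Introduction

Models of swelling and consolidation couple a solid, which may rotate by large angles, to a fluid that migrates through it. Their existence theory rests on adding a hyperstress, that is, a second-gradient term, to the energy. This was done for visco-elasticity in [FK18, MR20]. Van Oosterhout and Liero [OL23] did it for diffusion with degenerate mobility, and their paper is our starting point. The hyperstress makes deformation gradients compact. By [HK09], it also keeps them away from the singularity of the energy.

Here we treat the system without this term. We look for a deformation $\chi$ and a concentration $c\ge0$ such that, in $(0,T)\times\Omega$,

$$
-\operatorname{div}\big(\sigma_{\rm el}(\nabla\chi,c)+\sigma_{\rm vi}(\nabla\chi,\nabla\dot\chi)\big)=f,\qquad
\dot c-\operatorname{div}\big(\mathcal M(\nabla\chi,c)\nabla\mu\big)=0. \tag{1.1}
$$

The elastic stress $\sigma_{\rm el}=\partial_F\Phi$ and the chemical potential $\mu=\partial_c\Phi$ come from a free energy $\Phi(F,c)$. The viscous stress is $\sigma_{\rm vi}=2F\,\mathbb D(\mathsf C)\dot{\mathsf C}$, where $\mathsf C=F^\top F$.

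Even without diffusion, large-data existence for such simple materials is a long-standing problem [Bal02], because frame indifference destroys the monotonicity of the viscous stress [Ant98, Dem00]. Solutions are known near equilibrium [PF82, HL16], for short times [LM13], in one dimension [MOS14], and in the measure-valued sense [Dem00]. Other results give up frame indifference [FD97, KLST20] or use the linearized strain [BPSS21]. The recent paper [BFH26] reports that, beyond one dimension, existence proofs for weak solutions still need higher gradients.

We solve (1.1) for *locking* materials, whose energy blows up as $|\mathsf C-I|$ approaches a limit $\delta$. For the statics of locking materials see [CN85, BKS18]. Theorem 2.4 gives global weak solutions for arbitrarily large data, under mixed boundary conditions on Lipschitz domains. The Piola stress is a function, and no Young measure or defect appears.

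The price is that $\delta$ must be small, depending only on the local Lipschitz constant of $\partial\Omega$. We do not compute the threshold. Energies that are finite on all of $\mathrm{GL}^+(d)$, such as the neo-Hookean one, are not covered. Neither are inertia, uniqueness or global injectivity.

The proof has two parts. First, the energy does not bound the locking stress even in $L^1$. The standard test with a mollified deformation produces the oscillation of the rotations, weighted by this unknown stress. The rigidity estimate of [FJM02] controls that oscillation only for the Lebesgue measure. We therefore use a sequence of mollification radii, chosen by a stopping rule for the stress. The equilibrium equation forces these radii to vary slowly in the directions in which the stress acts, and this makes the cut-off errors summable (Proposition 4.2). Second, we estimate a local relative energy by Gronwall's lemma at each material point (Proposition 5.1).

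Several ideas are borrowed. Small strain is used to control rotations in [Joh61, SS19]. The level-set argument follows [CP98], and the boundary shifts follow [Sav98]. The square function in Section 5 is that of [Dor85]. Propagation of compactness for viscoelastic fluids goes back to [LM07, Mas11].

Section 2 states the assumptions and the theorem. Section 3 constructs approximate solutions, Section 4 estimates their stress, and Section 5 passes to the limit. The appendix contains the rigidity and Korn inequalities.

## 2 Mathematical setting and main result

Let $d\in\{2,3\}$, $0<\delta\le1/2$ and $q\ge1$. With $|\cdot|$ the Frobenius norm, set

$$
E(F)=\delta^{-1}(F^\top F-I),\qquad \mathsf K=\{F:\det F>0,\ |E(F)|<1\}.
$$

The locking energy is $\Psi(F)=(1-|E(F)|^2)^{-q}$ on $\mathsf K$ and $+\infty$ elsewhere. Its stress is

$$
P:=\partial_F\Psi=\tfrac4\delta\lambda N,\qquad \lambda:=q(1-|E|^2)^{-q-1},\qquad N:=FE .
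$$

Note that $1\le\Psi\le\lambda=q\Psi^{1+1/q}$. We complete (1.1) by $\chi(0)=\chi_0$, $c(0)=c_0$ and

$$
\chi=\mathrm{id}\ \text{ on }\Gamma_D,\qquad(\sigma_{\rm el}+\sigma_{\rm vi})\vec n=g\ \text{ on }\Gamma_N,\qquad \mathcal M\nabla\mu\cdot\vec n=\kappa(\mu_{\rm ext}-\mu)\ \text{ on }\partial\Omega. \tag{2.1}
$$

Our assumptions are as follows.

**(A1)** The domain $\Omega\subset\mathbb R^d$ is bounded and connected. Near each boundary point it is, after a rotation, the supergraph of an $L_\Omega$-Lipschitz function, where $L_\Omega\ge1$. The set $\Gamma_D\subset\partial\Omega$ is closed with positive surface measure, and $\Gamma_N=\partial\Omega\setminus\Gamma_D$.

**(A2)** We have $\Phi(F,c)=\Psi(F)+\Phi_1(F,c)+k_B\,c\log c$ with $k_B>0$. The function $\Phi_1\in C^2(\mathbb R^{d\times d}\times[0,\infty))$ is frame-indifferent, and for $|F|\le2$,

$$
1/C\le\partial^2_{cc}\Phi_1\le C,\qquad|\partial^2_{Fc}\Phi_1|\le C,\qquad|\partial^2_{FF}\Phi_1|\le C(1+c).
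$$

**(A3)** We have $\sigma_{\rm vi}=\partial_{\dot F}\zeta$ with $\zeta(F,\dot F)=\frac12\dot{\mathsf C}:\mathbb D(\mathsf C)\dot{\mathsf C}$ and $\dot{\mathsf C}=F^\top\dot F+\dot F^\top F$. The tensor $\mathbb D$ acts on symmetric matrices. It is symmetric, uniformly positive definite and Lipschitz on $\{|\mathsf C-I|\le\delta\}$.

**(A4)** The mobility $\mathcal M:\overline{\mathsf K}\times[0,\infty)\to\mathbb R^{d\times d}_{\rm sym}$ is continuous, and $c^mI/C\le\mathcal M(F,c)\le Cc^mI$ for some $0<m\le2$.

**(A5)** The functions $f$, $g$ and $\mu_{\rm ext}$ are square integrable in space and time. Moreover, $0\le\kappa\in L^\infty(\partial\Omega)$ and $\int_{\partial\Omega}\kappa>0$. We write $\langle\ell,\phi\rangle=\int_\Omega f\cdot\phi+\int_{\Gamma_N}g\cdot\phi$.

**(A6)** We have $0\le c_0\in L^2(\Omega)$ and $\Psi(\nabla\chi_0)\in L^1(\Omega)$. There are $\chi_0^n\in W^{2,4}(\Omega;\mathbb R^d)$, equal to $\mathrm{id}$ on $\Gamma_D$, such that $\chi_0^n\to\chi_0$ in $H^1$ and $\Psi(\nabla\chi_0^n)\to\Psi(\nabla\chi_0)$ in $L^1$.

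Every $\chi_0\in W^{2,4}$ with finite energy and the right boundary values satisfies (A6).

**Remark 2.1.** (i) *(Large rotations)* The strain limit does not keep $\nabla\chi$ near a fixed rotation. A sufficiently thin strip can be bent into a ring, and thinning a rectangular strip does not change $L_\Omega$.

(ii) *(Nonconvexity)* The energy $\Phi_1$ may have several wells inside $\mathsf K$. By rescaling, $\Psi$ may carry any positive prefactor.

(iii) *(Chemical potential)* Let $\mu_I(a)=\partial_c\Phi(I,a)$. The equation $\partial_c\Phi(F,c)=\mu_I(a)$ defines $c=\mathsf c(F,a)$, and we set $\mathsf c(F,0)=0$. By (A2), $\partial_{cc}^2\Phi$ is comparable to $1+1/c$, and $|\partial_c\Phi(F,c)-\mu_I(c)|\le C$. Hence $a/C\le\mathsf c(F,a)\le Ca$. It follows that $\mathsf c$ is Lipschitz in $F$ and bi-Lipschitz in $a$.

**Example 2.2 (Biot model).** The coupling of [OL23],

$$
\Phi_1=\Phi_{\rm el}(F)+\tfrac12M_B\big(c-c_{\rm eq}-\beta_B(\det F-1)\big)^2-k_Bc\,(1+\log c_{\rm eq}),
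$$

is admissible for every frame-indifferent $\Phi_{\rm el}\in C^2$. So is the pulled-back linear mobility $\mathcal M=cF^{-1}F^{-\top}$. The choice $\Phi_1=\Phi_{\rm el}(F)+c^2$ decouples (1.1) and gives pure Kelvin–Voigt visco-elasticity.

**Definition 2.3 (Weak solution).** A pair $(\chi,c)$ is a weak solution if the following hold.

1. We have $\chi\in H^1(0,T;H^1(\Omega;\mathbb R^d))$, $\chi(0)=\chi_0$, $\chi=\mathrm{id}$ on $\Gamma_D$, and $\nabla\chi\in\mathsf K$ a.e. The stress $\sigma_{\rm el}$ is integrable on $(0,T)\times\Sigma$ for every compact $\Sigma\subset\overline\Omega\setminus\Gamma_D$.
2. We have $c=\mathsf c(\nabla\chi,a)\in L^\infty(0,T;L^2(\Omega))$ with $0\le a\in L^2(0,T;H^1(\Omega))$. Set $\mu=\mu_I(a)$, with $\nabla\mu:=\mu_I'(a)\nabla a$ where $a>0$ and $\nabla\mu:=0$ elsewhere. Then $\mathcal M^{1/2}\nabla\mu$ and the boundary function $\sqrt\kappa\,\mu$ are square integrable.
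3. For all smooth $\phi$ vanishing near $[0,T]\times\Gamma_D$, and all smooth $v$ with $v(T)=0$,

$$
\int_0^T\!\!\int_\Omega(\sigma_{\rm el}+\sigma_{\rm vi}):\nabla\phi=\int_0^T\langle\ell,\phi\rangle, \tag{2.2}
$$

$$
\int_0^T\!\!\int_\Omega(\mathcal M\nabla\mu\cdot\nabla v-c\,\dot v)+\int_0^T\!\!\int_{\partial\Omega}\kappa(\mu-\mu_{\rm ext})v=\int_\Omega c_0v(0). \tag{2.3}
$$

**Theorem 2.4 (Existence of weak solutions).** *There are $q_0=q_0(d)$ and $\delta_0=\delta_0(d,L_\Omega)>0$ with the following property. If $q\ge q_0$, $\delta\le\delta_0$ and (A1)–(A6) hold, then (1.1), (2.1) has a weak solution for every $T>0$. For a.e. $t$ it satisfies*

$$
\int_\Omega\Phi(\nabla\chi(t),c(t))+\int_0^t\!\!\int_\Omega(2\zeta+\mathcal M\nabla\mu\cdot\nabla\mu)+\int_0^t\!\!\int_{\partial\Omega}\kappa(\mu-\mu_{\rm ext})\mu\le\int_\Omega\Phi(\nabla\chi_0,c_0)+\int_0^t\langle\ell,\dot\chi\rangle. \tag{2.4}
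$$

*Moreover, $\sigma_{\rm el}\in L^2(0,T;L^{11/9}_{\rm loc}(\Omega))$, and $\chi(t)$ is bi-Lipschitz with constant $2$ on every ball $B$ with $2B\subset\Omega$.*

Below, $C$ and $\nu$ denote large and small positive constants. The symbol $⨍$ denotes a mean value. We write $\mathsf M$ for the Hardy–Littlewood maximal operator, applied to functions extended by zero.

## 3 Time-discretization of a regularized problem

Let $\tau=T/n\le1$ and $t_k=k\tau$. We regularize with

$$
\mathscr H(H)=\tfrac\varepsilon2|H|^2+\tfrac{\varepsilon^4}4|H|^4,\qquad\mathfrak h=\partial_H\mathscr H,
$$

where $\varepsilon=\varepsilon_n\to0$ is chosen so that $\int_\Omega\mathscr H(\mathrm D^2\chi_0^n)\to0$. Let $\mathcal M_\tau(F,c)=\mathcal M(F,\min\{\max\{c,\tau\},1/\tau\})$. By the Riesz representation theorem there is a square integrable field $\mathsf L$ with $\langle\ell,\phi\rangle=\int_\Omega\mathsf L:\nabla\phi$ whenever $\phi=0$ on $\Gamma_D$.

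We drop the index $n$ and write $F=\nabla\chi$ and $H=\mathrm D^2\chi$. Starting from $(\chi_0^n,c_0)$, we alternate two steps. On $(t_{k-1},t_k)$ we put $\underline c=c_{k-1}$ and solve

$$
\int_\Omega(P+G):\nabla\phi+\mathfrak h\,\vdots\,\mathrm D^2\phi=0,\qquad G:=\sigma_{\rm vi}(F,\dot F)+\partial_F\Phi_1(F,\underline c)-\mathsf L, \tag{3.1}
$$

for a.e. $t$ and all $\phi\in W^{2,4}$ vanishing on $\Gamma_D$. Then we find $\mu_k=\mu_I(a_k)\in H^1(\Omega)$ and $c_k=\mathsf c(F(t_k),a_k)$ such that

$$
\int_\Omega\frac{c_k-c_{k-1}}\tau v+\mathcal M_\tau(F(t_k),c_k)\nabla\mu_k\cdot\nabla v+\int_{\partial\Omega}\kappa(\mu_k-\mu_{k,\rm ext})v=0 \tag{3.2}
$$

for all $v\in H^1(\Omega)$. Here $\mu_{k,\rm ext}$ is the time average of $\mu_{\rm ext}$ over the step. We denote by $\overline c,\overline a,\overline\mu$ the interpolants equal to $c_k,a_k,\mu_k$ on $(t_{k-1},t_k]$.

**Lemma 3.1 (Existence and a priori estimates).** *Let $q\ge36$ and let $\delta$ be small. The scheme has a solution $\chi\in L^\infty(0,T;W^{2,4})\cap H^1(0,T;H^1)$ with $\chi=\mathrm{id}$ on $\Gamma_D$. It satisfies (2.4) at each $t_k$, with $\mathscr H$ added to $\Phi$ and with the discrete diffusion terms. Uniformly in $n$,*

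$$
\sup_t\int_\Omega(\Psi+\mathscr H+\overline c^{\,2})+\int_0^T\!\!\int_\Omega\big(|\dot F|^2+|G|^2+\mathcal M_\tau\nabla\overline\mu\cdot\nabla\overline\mu+|\nabla\overline a|^2\big)+\int_0^T\!\!\int_{\partial\Omega}\kappa\overline\mu^2\le C, \tag{3.3}
$$

$$
1-|E|^2\ge\nu\varepsilon^{1/2},\qquad\sup_t\int_\Omega\lambda\le C\varepsilon^{-1/2}. \tag{3.4}
$$

*Proof. Step 1 (distance from locking).* We argue as in [HK09]. Suppose that $\int(\Psi+\mathscr H)\le C$. Then $\|H\|_{L^4}\le C/\varepsilon$, so $1-|E|^2$ is $\frac14$-Hölder with constant $C/\varepsilon$. If its minimum is $s_0$, then it is at most $2s_0$ on a set of measure at least $\nu(\varepsilon s_0)^{12}$. Thus $s_0^{12-q}\varepsilon^{12}\le C$, which gives (3.4).

*Step 2 (mechanical step).* We follow [MR20]. Divide $(t_{k-1},t_k)$ into substeps of length $h$. Given $y_{j-1}$, let $y_j$ minimize

$$
\int_\Omega\Psi(\nabla y)+\Phi_1(\nabla y,c_{k-1})+\mathscr H(\mathrm D^2y)+h^{-1}\zeta(\nabla y_{j-1},\nabla y-\nabla y_{j-1})-\mathsf L_j:\nabla y
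$$

among maps equal to $\mathrm{id}$ on $\Gamma_D$. Here $\mathsf L_j$ is the time average of $\mathsf L$ over the substep. Minimizers exist because $W^{2,4}$ embeds compactly into $C^1$.

Comparison with $y_{j-1}$ and Lemma A.2 bound the energies. They also bound the difference quotients in $L^2(H^1)$. By Step 1 the gradients stay in a compact subset of $\mathsf K$, so the Euler–Lagrange equations hold.

As $h\to0$, a subsequence of the interpolants converges in $C^1(\overline\Omega)$, uniformly in time, to some $\chi$. Test with the difference between the piecewise constant interpolant and $\chi$. The uniform monotonicity of $\mathfrak h$ shows that the Hessians converge in $L^4$. This gives (3.1).

Next test (3.1) with $(\chi(t)-\chi(t-h))/h$, extending $\chi$ as a constant to the left. Use the convexity of $\mathscr H$ and let $h\to0$. This gives the mechanical energy inequality with dissipation $2\zeta$ for a.e. $t$, and by lower semicontinuity for all $t$.

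*Step 3 (diffusion step).* Freeze the concentration in $\mathcal M_\tau$ at some $\tilde c\in L^2$. The concentration $c_k$ is an increasing Lipschitz function of $\mu_k$, so (3.2) becomes a strongly monotone problem in $H^1$. Its solution is bounded independently of $\tilde c$. The map $\tilde c\mapsto c_k$ is continuous and compact in $L^2$, and Schauder's theorem gives a fixed point.

*Step 4 (estimates).* Test (3.2) with $\mu_k$, use the convexity of $\Phi$ in $c$, add the mechanical inequality and sum over $k$. This gives the discrete form of (2.4). Lemma A.2 and Young's inequality then yield (3.3). For the term $\nabla\overline a$ we use $m\le2$ and

$$
|\nabla a_k|^2\le C\min\{c_k,1\}^2|\nabla\mu_k|^2\le C\mathcal M_\tau\nabla\mu_k\cdot\nabla\mu_k.\qquad\square
$$

## 4 Higher integrability of the locking stress

In this section time is fixed. A prime denotes evaluation at a second matrix $F'$ or a second point $x'$. Put

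$$
b(F,F')=\Psi'-\Psi-\lambda\,(|E'|^2-|E|^2).
$$

**Lemma 4.1 (Convexity up to rotations).** *For $F,F'\in\mathsf K$,*

$$
P:(F-F')\ge\Psi-\Psi'+b+\lambda|E-E'|^2-\tfrac2\delta\lambda|F-F'|^2,\qquad b\ge(\sqrt\Psi-\sqrt{\Psi'})^2. \tag{4.1}
$$

*Let $\lambda^*$ and $\Psi^*$ be the values at a third matrix, with $\lambda'\le\lambda^*\le\lambda/4$. Then*

$$
10\,b\ge\lambda\Psi^*/\lambda^*\ge\Psi. \tag{4.2}
$$

*Proof.* With $Z=F'-F$ we have $\delta(E'-E)=F^\top Z+Z^\top F+Z^\top Z$. Hence

$$
P:(F-F')=\lambda\big(|E|^2-|E'|^2+|E-E'|^2+\tfrac2\delta E:Z^\top Z\big),
$$

which gives the first inequality. Now view $\Psi$ as a function of $t=|E|^2$, with derivative $\lambda(t)$. The second inequality follows from the convexity of $\sqrt\Psi$.

For (4.2), write $b=\int_{|E'|^2}^{|E|^2}(\lambda-\lambda(t))\,dt$. On the interval where $\lambda(t)$ grows from $\lambda^*$ to $2\lambda^*$, the integrand is at least $\lambda/2$. This interval has length at least $(\sqrt2-1)\Psi^*/(2\lambda^*)$. Finally, $\Psi/\lambda$ decreases in $t$. $\square$

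In the next two propositions, $U$ is open, $y\in C^1(U;\mathbb R^d)$, $F=\nabla y$ takes values in $\mathsf K$, and

$$
\operatorname{div}(P+\widetilde G)=0\ \text{ in }U,\qquad\widetilde G\in L^{4/3}_{\rm loc}(U). \tag{4.3}
$$

**Proposition 4.2 (Rigidity weighted by the stress).** *Let $0<\alpha\le1/4$ and $s=1/(1-\alpha)$. There are $\delta_1>0$ and $C$, depending only on $\alpha$ and $d$, such that the following holds for $\delta\le\delta_1$. Let $\rho\ge0$ have compact support in $U$ and $\operatorname{Lip}\rho\le1/10$, and put $O=\{\rho>0\}$. Then*

$$
\int_O⨍_{B_{\rho(x)}(x)}\Big[(\sqrt\Psi-\sqrt{\Psi'})^2+\frac\lambda{\delta^2}|F-F'|^2\Big]dx'dx\le C\operatorname{Lip}\rho\int_O\lambda+C|O|^\alpha\|\widetilde G\|_{L^s(O)}. \tag{4.4}
$$

*Proof.* Write $w_\rho(x)=⨍_{B_1}w(x+\rho(x)z)\,dz$ and $\gamma(x)=⨍_{B_{\rho(x)}(x)}|E(x)-E(x')|^2dx'$. To the radius function $\rho$ we attach the quantities

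$$
\mathcal B=\int_O⨍_{B_{\rho(x)}(x)}b(F,F'),\qquad\mathcal S=\int_O\lambda\gamma,\qquad\mathcal D=\delta^{-2}\int_O\lambda|F-F_\rho|^2,
$$

$$
\mathcal X=\int_O\lambda|N\nabla\rho|^2,\qquad\mathcal Y=\int_O\Psi,\qquad\mathcal G=\int_O|\widetilde G|.
$$

By Lemma A.1,

$$
⨍_{B_{\rho(x)}(x)}|F(x')-F_\rho(x)|^2dx'\le C\delta^2\gamma(x). \tag{4.5}
$$

The left side of (4.4) is therefore at most $C(\mathcal B+\mathcal S+\mathcal D)$.

*Step 1 (one test).* Test (4.3) with $y-y_\rho$. We have $\nabla y_\rho=F_\rho+e\otimes\nabla\rho$, where

$$
e(x)=⨍_{B_1}\big(F(x+\rho z)-F_\rho(x)\big)z\,dz,\qquad|e|\le C\delta\gamma^{1/2}.
$$

Thus $|P:(e\otimes\nabla\rho)|\le C\lambda\gamma^{1/2}|N\nabla\rho|$. For $|z|<1$, the map $x\mapsto x+\rho(x)z$ is a bijection of $O$ with Jacobian $1+z\cdot\nabla\rho$. Hence $\int_O\Psi_\rho\le(1+2\operatorname{Lip}\rho)\mathcal Y$. Now (4.1), (4.5) and Young's inequality give, for small $\delta$,

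$$
\mathcal B+\mathcal S\le C\big(\mathcal Y\operatorname{Lip}\rho+\delta\mathcal D+\mathcal X+\mathcal G\big). \tag{4.6}
$$

*Step 2 (the next radius).* Put $R=\rho/40$. Choose a maximal family of disjoint balls $B_{R_i/10}(x_i)$, where $R_i=R(x_i)>0$. Let $B_i\subset\widetilde B_i\subset B_i^*$ be the concentric balls of radii $R_i/2$, $11R_i/10$ and $8R_i$. The $B_i$ cover $O$, and the $B_i^*$ have bounded overlap. For $x\in B_i$,

$$
B_{R(x)/2}(x)\subset\widetilde B_i\subset B_{2R(x)}(x),\qquad B_{6R(x)}(x)\subset B_i^*.
$$

For $x\in B_i^*$, the ball $B_{\rho(x)}(x)$ contains $B_i^*$ and has comparable size. Let $\lambda_i,F_i,E_i$ be the means over $B_i^*$, and put $N_i=F_iE_i$. Then (4.5) gives

$$
\sum_i\int_{B_i^*}\big(\lambda_i|F-F_i|^2+\lambda|F_\rho-F_i|^2\big)\le C\delta^2\mathcal S,\qquad\sum_i\int_{B_i^*}\lambda|N-N_i|^2\le C(\mathcal S+\delta^2\mathcal D). \tag{4.7}
$$

Let $\varphi_0$ be the probability density proportional to $(1-|z|)_+^2$, so that $|\nabla\varphi_0|^2\le C\varphi_0$. Put $\lambda^r(x)=\int\varphi_0(z)\lambda(x+rz)\,dz$. Testing (4.3) with $\varphi_0((\cdot-x)/r)$ gives the basic inequality

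$$
r\,|N_i\nabla\lambda^r(x)|\le\int|\nabla\varphi_0(z)|\,\big(\lambda|N-N_i|+|\widetilde G|\big)(x+rz)\,dz. \tag{4.8}
$$

Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Fix also a smooth probability density $\varphi_1$ supported in $B_1\times(4,5)$. For $\Lambda>0$ define

$$
u_\Lambda(x,r)=\vartheta(\lambda^r(x)/\Lambda),\qquad\omega_\Lambda(x,R)=\iint\varphi_1(z,t)\big(1-u_\Lambda(x+Rz,Rt)\big)\,dz\,dt.
$$

For $x\in B_i$ and $R=R(x)$, the function $\omega_\Lambda$ has the following properties.

- (a) $R(|\nabla_x\omega_\Lambda|+|\partial_R\omega_\Lambda|)\le C$.
- (b) If $\omega_\Lambda>0$, then $⨍_{B_{2R}(x)}\lambda\le C\Lambda$.
- (c) If $\Lambda\ge C\lambda_i$, then $\omega_\Lambda=1$.
- (d) $R^2|N_i\nabla_x\omega_\Lambda|^2\le C\Lambda^{-1}⨍_{B_i^*}(\lambda|N-N_i|^2+|\widetilde G|)$.

For (a), move the derivatives onto $\varphi_1$. Properties (b) and (c) follow by comparing balls. For (d), note that $\nabla u_\Lambda$ vanishes unless $\lambda^r\le2\Lambda$, and apply the Cauchy–Schwarz inequality in (4.8). The term with $\widetilde G$ need not be squared, because the left side of (d) is bounded by (a).

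Let $A$ be large and $\theta$ small. The constants $C$ below depend on neither. Define $\rho^+=0$ outside $O$, and in $O$ put

$$
\rho^+(x)=\theta\sup\big\{r\,\omega_\Lambda(x,R(x))\,u_{A\Lambda}(x,r)\ :\ r,\Lambda\in2^{\mathbb Z},\ r\le R(x)\big\}.
$$

By (b), a term of the supremum vanishes if $r\ge R(x)/2$. Each term is therefore locally Lipschitz in $O$, and $\rho^+\le\theta R/2$. Since $\lambda$ is continuous and at least $1$, locally only finitely many terms with $r$ above a given bound are nonzero. Hence $\rho^+$ is continuous, and in $O^+=\{\rho^+>0\}$ it is locally a finite maximum.

*Step 3 (estimates for the next radius).* We mark the quantities belonging to $\rho^+$ by a plus sign. We claim that

$$
\operatorname{Lip}\rho^+\le C\theta,\qquad\mathcal X^+\le C\theta^2(\mathcal X+\mathcal S+\delta^2\mathcal D+\mathcal G), \tag{4.9}
$$

$$
|O^+|\le C|O|/A,\qquad\mathcal Y^+\le C\mathcal B, \tag{4.10}
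$$

$$
\mathcal D\le\tfrac32\mathcal D^++CA\theta^{-d}\mathcal S. \tag{4.11}
$$

*Proof of (4.9).* At a.e. $x\in O^+\cap B_i$, the gradient of $\rho^+$ is that of a maximizing term $(r,\Lambda)$. Comparison with the term $(2r,\Lambda)$ shows that $u_{A\Lambda}(x,2r)\le1/2$. Hence $⨍_{B_r(x)}\lambda\le CA\Lambda$ and $r|\nabla u_{A\Lambda}|\le C$. Together with (a), this gives the Lipschitz bound.

Let $\mathsf M^\lambda$ be the centered maximal operator of the measure $\lambda\,dx$. By (4.8),

$$
r|N_i\nabla u_{A\Lambda}|\le Cw_i,\qquad w_i:=\min\Big\{1,\ \mathsf M^\lambda\big((|N-N_i|+|\widetilde G|/\lambda)\mathbf 1_{B_i^*}\big)\Big\}.
$$

The $L^2$ and weak $L^1$ bounds for $\mathsf M^\lambda$ hold with dimensional constants. They give

$$
\int_{B_i}\lambda w_i^2\le C\int_{B_i^*}(\lambda|N-N_i|^2+|\widetilde G|).
$$

By (b) we have $\Lambda\ge\nu⨍_{B_i}\lambda$. So by (d), the integral of $\lambda R^2|N_i\nabla_x\omega_\Lambda|^2$ over $O^+\cap B_i$ obeys the same bound. Finally,

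$$
|N\nabla\rho^+|\le C\theta\big(|N-N_i|+|N\nabla\rho|+R|N_i\nabla_x\omega_\Lambda|+w_i\big).
$$

Summing over $i$ and using (4.7) proves (4.9).

*Proof of (4.10).* On $O^+\cap B_i$, property (b) gives $\mathsf M(\lambda\mathbf 1_{\widetilde B_i})\ge\nu A⨍_{\widetilde B_i}\lambda$. The weak $L^1$ bound yields the first claim.

Let $\lambda^*$ be a median of $\lambda$ on $\widetilde B_i$, and put $Q_i=\widetilde B_i\cap\{\lambda>4\lambda^*\}$. Since $\lambda^*\le2⨍_{\widetilde B_i}\lambda$, for large $A$ we have $\mathsf M(\lambda\mathbf 1_{Q_i})>\lambda^*$ on $O^+\cap B_i$. Thus $|O^+\cap B_i|\le C\int_{Q_i}\lambda/\lambda^*$. On $B_i\setminus Q_i$ we have $\Psi\le4\Psi^*$, and $\lambda'\le\lambda^*$ holds on at least half of $\widetilde B_i$. Therefore (4.2) gives

$$
\int_{O^+\cap B_i}\Psi\le4\Psi^*|O^+\cap B_i|+\int_{Q_i}\Psi\le C\int_{Q_i}\frac{\lambda\Psi^*}{\lambda^*}\le C\int_{\widetilde B_i}⨍_{B_{\rho(x)}(x)}b .
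$$

*Proof of (4.11).* Let $x\in B_i$. By (c), choose a dyadic $\Lambda$ comparable to $\lambda_i$ with $\omega_\Lambda=1$. For dyadic $r\in(\rho^+(x)/\theta,R(x)]$ we then have $\lambda^r(x)\le2A\Lambda$. Choose $r\le2\rho^+(x)/\theta$, or let $r\to0$ if $\rho^+(x)=0$. This gives

$$
\lambda_{\rho^+}\le CA\theta^{-d}\lambda_i\quad\text{on }B_i.
$$

By Besicovitch's covering theorem, $w\mapsto w_{\rho^+}$ maps $L^1(dx)$ to weak $L^1(\lambda\mathbf 1_{B_i}dx)$ with constant $CA\theta^{-d}\lambda_i$. It is also bounded on $L^\infty$. Marcinkiewicz interpolation gives

$$
\int_{B_i}\lambda|F_{\rho^+}-F_i|^2\le CA\theta^{-d}\lambda_i\int_{B_i^*}|F-F_i|^2.
$$

By (4.7), $\int_O\lambda|F_{\rho^+}-F_\rho|^2\le CA\theta^{-d}\delta^2\mathcal S$. This implies (4.11).

*Step 4 (summation).* Let $\rho_0=\rho$ and $\rho_{k+1}=\rho_k^+$. Write $\widehat{\mathcal B}=\sum_k2^k\mathcal B_k$, and likewise for the other quantities. Fix $A$ so large that $2(C/A)^\alpha\le1/2$ in (4.10). Since $\lambda$ is bounded on $O$, all the sums are finite. Hölder's inequality gives $\widehat{\mathcal G}\le2|O|^\alpha\|\widetilde G\|_{L^s(O)}$. For small $\theta$, (4.9) and (4.11) give

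$$
\widehat{\mathcal D}\le CA\theta^{-d}\widehat{\mathcal S},\qquad\widehat{\mathcal X}\le2\mathcal X_0+C\theta^2(\widehat{\mathcal S}+\delta^2\widehat{\mathcal D}+\widehat{\mathcal G}).
$$

Sum (4.6) with the weights $2^k$, using $\mathcal Y_k\operatorname{Lip}\rho_k\le C\theta\mathcal B_{k-1}$ for $k\ge1$. We obtain

$$
\widehat{\mathcal B}+\widehat{\mathcal S}\le C\operatorname{Lip}\rho\int_O\lambda+C\widehat{\mathcal G}+C\theta\widehat{\mathcal B}+C(\theta^2+\delta A\theta^{-d})\widehat{\mathcal S}.
$$

Choose first $\theta$ and then $\delta_1$ so small that the last two terms are absorbed. This bounds $\mathcal B_0$, $\mathcal S_0$ and $\mathcal D_0$ as claimed. $\square$

From now on, $r=11/9$. What matters is that $6/5<r<5/4$.

**Proposition 4.3 (Interior estimate).** *Let $q$ be large and $\delta$ small, depending only on $d$. For every ball $B$ with $\overline{2B}\subset U$,*

$$
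\Big(⨍_B\lambda^r\Big)^{1/r}\le C(K^5+KZ),\qquad K:=⨍_{2B}\Psi^{1/4},\quad Z:=1+\Big(⨍_{2B}|\widetilde G|^{4/3}\Big)^{3/4}. \tag{4.12}
$$

*Proof.* By scaling, let $B=B_1$. Take a small $\alpha$ in Proposition 4.2 and put $w=\lambda+|\widetilde G|^s$. Let $1\le\sigma<t\le2$ and $\Lambda\ge\Lambda_0:=C(t-\sigma)^{-3}\int_{B_t}w$.

A stopping-time argument and Vitali's lemma give disjoint balls $B^i$, of radii $R_i$, such that the $5B^i$ cover $B_\sigma\cap\{\Psi>\Lambda\}$ and

$$
10B^i\subset B_t,\qquad⨍_{B^i}w=\Lambda,\qquad⨍_{10B^i}w\le\Lambda.
$$

Apply (4.4) with $\rho=\frac1{10}\Lambda^{-\alpha}\min\{R_i,\operatorname{dist}(\cdot,\mathbb R^d\setminus6B^i)\}$. The right side is at most $C\Lambda^{1-\alpha}|B^i|$. On $5B^i$ we have $\Psi_\rho\le C_1\Lambda^{1+3\alpha}$. Where $\Psi>4C_1\Lambda^{1+3\alpha}$, the inner mean in (4.4) is therefore at least $\Psi/4$. Summing over $i$ gives

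$$
\int_{B_\sigma\cap\{\Psi>4C_1\Lambda^{1+3\alpha}\}}\Psi\le C\Lambda^{-\alpha}\int_{B_t\cap\{w>\Lambda/2\}}w.
$$

Multiply by $\Lambda^{(1+3\alpha)/4-1}$ and integrate over $\Lambda\ge\Lambda_0$. With $Y(t)=\int_{B_t}\Psi^{5/4}$, we get

$$
Y(\sigma)\le\frac C{t-\sigma}\Big(\int_{B_t}w\Big)^{(5+3\alpha)/4}+C\int_{B_t}w^{(5-\alpha)/4}.
$$

Require $(1+1/q)(5-\alpha)<5$. Then Young's inequality absorbs the contribution of $\lambda$ to the last integral into $\frac14Y(t)$. For the first term, Hölder's inequality gives $\int_{B_t}\lambda\le CK^{1/4-1/q}Y(t)^{3/4+1/q}$, and $\frac34\cdot\frac54<1$. Hence

$$
Y(\sigma)\le\tfrac12Y(t)+C(t-\sigma)^{-C}(K^{p_1}+Z^{p_2}),
$$

where $p_1\to5$ and $p_2\to5/4$ as $\alpha,1/q\to0$. Lemma A.3 gives $Y(1)\le C(K^{p_1}+Z^{p_2})$.

Now interpolate $\int_B\lambda^r$ between $K$ and $Y(1)$. In the limit $\alpha=1/q=0$, the resulting bound for $\|\lambda\|_{L^r(B)}$ would be $C(K^4+K^{1/44}Z^{175/176})$. Since $K,Z\ge1$, (4.12) holds once $\alpha$ is fixed small enough and $q$ is large enough. $\square$

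We return to the solutions of (3.1). The next lemma shows that they satisfy (4.3) with $\widetilde G=G-\operatorname{div}\mathfrak h$.

**Lemma 4.4 (Estimate for the hyperstress).** *Let $V'\subset V\subset\Omega$ be open, with $\operatorname{dist}(V',\partial V)\ge R$ for some $0<R\le1$. Let $G_0$ be a constant matrix. For a.e. $t$ we have $\nabla\mathfrak h=S_1+S_2$, where $S_1=\varepsilon\nabla H$ and*

$$
\|S_1\|_{L^2(V')}+\varepsilon^{-1/2}\|S_2\|_{L^{4/3}(V')}\le C\big(\|G-G_0\|_{L^2(V)}+\varepsilon^{1/4}R^{-2}\big). \tag{4.13}
$$

*Proof.* The identity $2\partial_l\chi\cdot\partial_{jk}\chi=\partial_j\mathsf C_{kl}+\partial_k\mathsf C_{jl}-\partial_l\mathsf C_{jk}$ gives $|H|\le C\delta|\nabla E|$. For small $\delta$ it follows that

$$
\sum_k\partial_kP:\partial_kF\ge2\lambda|\nabla E|^2-\tfrac4\delta\lambda|H|^2\ge\lambda|H|^2.
$$

Let $\eta$ be a cut-off function between $V'$ and $V$. Test (3.1) with $-\sum_k\partial_k^{-h}(\eta^4\partial_k^h\chi)$, where $\partial_k^h$ is a difference quotient. By (3.4), $P\in W^{1,4}$. So as $h\to0$, the term containing $P$ converges to

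$$
\sum_k\int\eta^4\partial_kP:\partial_kF-\int P:\Big(\Delta\chi\otimes\nabla\eta^4+\sum_k\partial_k\chi\otimes\partial_k\nabla\eta^4\Big)\ge-CR^{-2}\int_\Omega\lambda.
$$

The Hessian of $\mathscr H$ is comparable to $\varepsilon+\varepsilon^4|H|^2$. Apply Young's inequality to the remaining terms, and then let $h\to0$. With (3.3) and (3.4) we obtain

$$
\int\eta^4(\varepsilon+\varepsilon^4|H|^2)|\nabla H|^2\le C\varepsilon^{-1}\|G-G_0\|^2_{L^2(V)}+C\varepsilon^{-1/2}R^{-4}.
$$

This bounds $S_1$. For $S_2=\varepsilon^4\nabla(|H|^2H)$, use Hölder's inequality and $\|\varepsilon H\|_{L^4}\le C$. $\square$

By (3.3), $\mathfrak h\to0$ in $L^\infty(0,T;L^{4/3})$. By (4.13), $\mathfrak h$ is bounded in $L^2(0,T;W^{1,4/3}_{\rm loc})$, and $W^{1,4/3}$ embeds compactly into $L^2$. Together with (4.12), this shows that

$$
\mathfrak h\to0\ \text{ in }L^2(0,T;L^2_{\rm loc}(\Omega)),\qquad\lambda\ \text{ is bounded in }L^2(0,T;L^r_{\rm loc}(\Omega)). \tag{4.14}
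$$

**Proposition 4.5 (Estimate at the traction boundary).** *There is $\beta=\beta(d)>0$ such that the following holds for $q\ge q_0(d)$ and $\delta\le\delta_0(d,L_\Omega)$. Every point of $\Gamma_N$ is the center of a ball $B$ such that, uniformly in $n$ and for a.e. $t$,*

$$
\int_{\Omega\cap B}\Psi^{1+\beta}\le C(1+\|G\|_{L^2(\Omega)}).
$$

*Proof.* Let the point be the origin. Choose $R_0\le1$ so that $B_{4R_0}$ lies in one chart and does not meet $\Gamma_D$. For radii $R_0\le\sigma<\sigma'\le2R_0$, put

$$
\Omega_\sigma=\Omega\cap B_\sigma,\qquad\mathcal A=1+\|G\|_{L^2}+\int_{\Omega_{\sigma'}}\lambda,\qquad\mathrm d=\operatorname{dist}(\cdot,\partial\Omega).
$$

We write $C_*$ for constants of the form $C(\sigma'-\sigma)^{-C}$, and $C_L$ for constants that depend only on $d$ and $L_\Omega$.

*Step 1 (inward shifts).* Let $\eta$ be a cut-off function equal to $1$ on $B_\sigma$ and supported in $B_{(\sigma+\sigma')/2}$. Let $j_0$ be minimal with $2^{-j_0}\le(\sigma'-\sigma)/100$. Let $j_*\ge j_0$ be minimal with $2^{-j_*}\le\varepsilon^{1/8}$.

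For $j\ge j_0$ put $h_j=8^{-j}$ and $l_j=2^{-\min\{j,j_*\}}$. Choose smooth functions $0\le\eta_j\le\eta$ such that:

- $\eta_j=\eta$ on $\{\mathrm d\le l_j\}$ and $\eta_j=0$ on $\{\mathrm d\ge2l_j\}$;
- $|\nabla^i\eta_j|\le C2^{ij}$ for $i=1,2$;
- $\eta_j=\eta_{j_*}$ for $j\ge j_*$.

With the convex cone $\mathcal C=\{z:|z|<1,\ z_d>2L_\Omega|(z_1,\dots,z_{d-1})|\}$, define

$$
\chi_j(x)=⨍_{\mathcal C}\chi(x+h_jz)\,dz,\qquad F_j=\nabla\chi_j,\qquad\gamma_j(x)=⨍_{\mathcal C}|E(x)-E(x+h_jz)|^2dz.
$$

The cones $h_j\mathcal C$ are nested, so Lemma A.1 gives

$$
⨍_{\mathcal C}|F(x+h_jz)-F_j(x)|^2dz+|F_{j+1}(x)-F_j(x)|^2\le C_L\delta^2\gamma_j(x). \tag{4.15}
$$

Test (3.1) with $\eta_j(\chi-\chi_j)$, and use (4.1) and the convexity of $\mathscr H$. For $e=\Psi+\mathscr H$, a change of variables gives

$$
\int_\Omega\eta_j\big(e(x)-e(x+h_jz)\big)dx\ge\int_{\{x\in\Omega:\ x-h_jz\notin\Omega\}}\eta_je-C4^{-j}.
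$$

For $z\in\mathcal C$ with $|z|\ge1/2$, the last domain of integration contains all points of $\Omega_\sigma$ with $\mathrm d<\nu h_j$.

The terms containing derivatives of $\eta_j$ are at most $C2^{-j}\mathcal A$. Indeed, $|\chi-\chi_j|\le Ch_j$, and $|F-F_j|$ is at most $h_j$ times an average of translates of $|H|$. Moreover,

$$
\int\eta_j|G||F-F_j|\le C\|G\|_{L^2}\min\{l_j^{1/2},h_j\varepsilon^{-1/2}\}\le C2^{-j/3}\mathcal A.
$$

For $j>j_*$, the last step uses $\min\{\varepsilon^{1/16},h_j\varepsilon^{-1/2}\}\le h_j^{1/9}$. Altogether, for small $\delta$,

$$
\nu\int_{\Omega_\sigma\cap\{\mathrm d<\nu h_j\}}\Psi+\frac12\int\eta_j\lambda\gamma_j\le\frac2\delta\int\eta_j\lambda|F-F_j|^2+C2^{-j/3}\mathcal A. \tag{4.16}
$$

*Step 2 (the rotation term).* Let $J=J(x)$ be the largest integer with $\mathrm d(x)\le2^{-J}$. We estimate $F-F_j$ by telescoping with (4.15).

If $j\ge j_*$ or $J\ge j_*$, the weights $\eta_i(x)$ with $i\ge j$ all agree, and we telescope to infinity. Otherwise $\eta_j(x)=\eta(x)$ for $j\le J$, and $\eta_j(x)=0$ for $J+2\le j<j_*$. In that case we telescope up to $J$ and estimate $F-F_J$ and $F-F_{J+1}$ directly. The discrete Hardy inequality yields

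$$
\sum_j2^{j/8}\eta_j|F-F_j|^2\le C_L\delta^2\sum_j2^{j/8}\eta_j\gamma_j+C\eta\,2^{J/8}\mathbf 1_{\{j_0-1\le J<j_*\}}⨍_{B_{h_J}(x)}|F-F'|^2.
$$

For $j_0-1\le J<j_*$, let $D_J$ be the set of points in $\Omega\cap\operatorname{supp}\eta$ with $J(x)=J$. Apply (4.4) with $\rho=(h_J-2^{4-2J}\operatorname{dist}(\cdot,D_J))_+$. Here $|O|\le C2^{-J}$. By (4.13) and the choice of $j_*$,

$$
\|\widetilde G\|_{L^{4/3}(O)}\le C(\|G\|_{L^2}+\varepsilon^{1/4}4^J)\le C_*\mathcal A.
$$

Since $|O|^\alpha\|\widetilde G\|_{L^s(O)}\le|O|^{1/4}\|\widetilde G\|_{L^{4/3}(O)}$, we get

$$
\int_{D_J}\lambda⨍_{B_{h_J}(x)}|F-F'|^2\le C_*2^{-J/4}\mathcal A.
$$

Now sum (4.16) with the weights $2^{j/8}$. The sums are finite, because $\lambda$ is bounded and $F$ is Hölder continuous. If $C_L\delta$ is small, the terms with $\gamma_j$ are absorbed. Therefore

$$
\int_{\Omega_\sigma\cap\{\mathrm d<h\}}\Psi\le C_*h^{1/24}\mathcal A\qquad\text{for all }h>0. \tag{4.17}
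$$

*Step 3 (interpolation).* Cover $\Omega\cap\{\mathrm d>h\}$ by balls of radius $\nu h$. Then (4.12) and (4.13) give

$$
\int_{\Omega\cap\{\mathrm d>h\}}\Psi^r\le Ch^{-p}\mathcal A^r
$$

for some $p=p(d)$. On the layer $\Omega_\sigma\cap\{h<\mathrm d\le2h\}$, (3.3) and (4.17) give $\int\Psi\le C_*(h^{1/24}\mathcal A)^{1/4}$. Interpolate between these two bounds and sum over dyadic $h$. For small $\beta=\beta(d)$,

$$
\int_{\Omega_\sigma}\Psi^{1+\beta}\le C_*\mathcal A^{1/2}.
$$

If $1/q\le\beta/2$, then $\lambda\le q\Psi^{1+\beta}$. Young's inequality and Lemma A.3 finish the proof. $\square$

## 5 Limit passage $(\tau,\varepsilon)\to0$

By (3.3), a subsequence of $\chi_n$ converges to some $\chi$, uniformly and weakly in $H^1(0,T;H^1)$.

**Proposition 5.1 (Strong convergence of the gradients).** *We have $\nabla\chi_n\to\nabla\chi$ in $L^2((0,T)\times\Omega)$.*

*Proof. Step 1 (local quantities).* Fix $\Omega'\Subset\Omega$ and a radial nonincreasing probability density $\varphi\in C_c^\infty(B_1)$ that is constant on $B_{1/2}$. Let $J$ be large and $\rho_j=100^{-j}$ for $J\le j\le2J$. For $x\in\Omega'$, let $\langle\cdot\rangle_j$ be the mean with the weight $\varphi_{\rho_j}(\cdot-x)$, where $\varphi_\rho=\rho^{-d}\varphi(\cdot/\rho)$. All balls below are centered at $x$ unless they carry an upper index. Put

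$$
\bar F_j=\langle F\rangle_j,\qquad V_j=\langle|F-\bar F_j|^2\rangle_j,\qquad D_j=\langle|\dot F-\langle\dot F\rangle_j|^2\rangle_j,\qquad\mathcal E_j=\langle\Psi+\mathscr H\rangle_j-\Psi(\bar F_j).
$$

By Lemma A.1, $\bar F_j\in\mathsf K$ and $\Psi(\bar F_j)^{1/4}\le\langle\Psi^{1/4}\rangle_j$. Average (4.1) for the pair $(\bar F_j,F)$ and use Lemma A.1 again. This gives

$$
\mathcal E_j\ge V_j+\langle b(\bar F_j,F)\rangle_j. \tag{5.1}
$$

We write $o_j$ for nonnegative functions of $(t,x)$ that satisfy

$$
\lim_{J\to\infty}\limsup_{n\to\infty}\frac1J\sum_j\int_0^T\!\!\int_{\Omega'}o_j=0.
$$

The function $\mathsf m=1+\mathsf M(|\dot F|+\underline c+|\mathsf L|)$ is bounded in $L^2((0,T)\times\Omega)$. For $q\ge4$ we have $|\partial_t\Psi^{1/4}|\le C\Psi^{1/2}|\dot F|$, so $\sup_t\Psi^{1/4}$ is bounded in $L^1(\Omega)$. Hence the set

$$
\Omega^\Theta=\Big\{x\in\Omega':\int_0^T\mathsf m^2dt+\mathsf M\big(\sup\nolimits_t\Psi^{1/4}\big)\le\Theta\Big\}
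$$

satisfies $|\Omega'\setminus\Omega^\Theta|\le C/\Theta$.

In Steps 2 and 3 we take $x\in\Omega^\Theta$ and $n$ large compared with $J$, and we let the constants depend on $\Theta$. Then $\Psi(\bar F_j)\le C$. Moreover, (4.12) and (4.13) give

$$
\Big(⨍_{B_{\rho_j}}\lambda^r\Big)^{1/r}\le C+C\Big(⨍_{B_{2\rho_j}}|\widetilde G|^{4/3}\Big)^{3/4}\le CZ_j, \tag{5.2}
$$

where

$$
Z_j:=1+\Big(⨍_{B_{20\rho_j}}(|G|^2+|\dot F|^2)\Big)^{1/2}.
$$

The functions $Z_j$ are bounded in $L^2((0,T)\times\Omega')$, uniformly in $j$ and $n$.

*Step 2 (local energy inequality).* Put

$$
u(x')=\dot\chi(x')-\langle\dot\chi\rangle_j-\langle\dot F\rangle_j(x'-x),\qquad G_j=\sigma_{\rm vi}(\bar F_j,\langle\dot F\rangle_j)+\partial_F\Phi_1(\bar F_j,\langle\underline c\rangle_j)-\langle\mathsf L\rangle_j.
$$

Then $|G_j|\le C\mathsf m$. For $t\in(t_k,t_{k+1})$ with $k\ge1$, Remark 2.1(iii) bounds the variance of $\underline c$ by

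$$
C\Big(V_j+\langle|F(t)-F(t_k)|^2\rangle_j+\rho_j^2⨍_{B_{\rho_j}}|\nabla a_k|^2\Big).
$$

The last two terms are of type $o_j$. So are the variance of $\mathsf L$ and the contribution of the first time step. Therefore

$$
\langle|G-G_j-\sigma_{\rm vi}(F,\nabla u)|^2\rangle_j\le C\mathsf m^2V_j+o_j. \tag{5.3}
$$

Since $\langle\nabla u\rangle_j=0$, Lemma A.2 gives $\langle G:\nabla u\rangle_j\ge\nu D_j-C\mathsf m^2V_j-o_j$.

Now test (3.1) with $\varphi_{\rho_j}(\cdot-x)u$, first replacing $\dot\chi(x')$ by a backward difference quotient. The convexity of $\mathscr H$ and (4.14) justify the limit. With $\Pi_j=|\langle P\rangle_j-P(\bar F_j)|$ we obtain

$$
\mathcal E_j(t)+\nu\int_0^tD_j\le\mathcal E_j(0)+\int_0^t\big(C\mathsf m^2\mathcal E_j+C\mathsf m\Pi_j+CZ_j\beta_j+o_j\big). \tag{5.4}
$$

The terms in which $\mathfrak h$ meets a derivative of $\varphi$ are of type $o_j$ by (4.14). The flux of $P+G$ has been estimated by (5.2), with

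$$
\beta_j=\rho_j^{-1}\Big(⨍_{B_{\rho_j}}|u|^{11/2}\Big)^{2/11}.
$$

We claim that $Z_j\beta_j$ is of type $o_j$. Let $\tilde\beta_j=\rho_j^{-1}(⨍_{B_{\rho_j}}|u|^2)^{1/2}$, and let $v\in H^1(\mathbb R^d)$ be an extension of $\dot\chi$. Plancherel's theorem gives

$$
\sum_j\int_{\Omega'}\tilde\beta_j^2\le C\int\sum_j\min\{\rho_j|\xi|,(\rho_j|\xi|)^{-1}\}^2|\xi|^2|\hat v|^2d\xi\le C\|\dot\chi\|_{H^1}^2.
$$

The Sobolev–Poincaré inequality into $L^6$ and interpolation give $\beta_j\le C\tilde\beta_j^{1/22}Z_j^{21/22}$. Hence $\frac1J\sum_j\iint Z_j\beta_j\le CJ^{-1/44}$, which proves the claim.

*Step 3 (the stress defect).* On the compact set $\{\Psi\le4\Psi(\bar F_j)\}$, the function $P$ agrees with a function of bounded $C^2$ norm on all matrices. Taylor's formula gives

$$
\Pi_j\le CV_j+C\langle\lambda\mathbf 1_{\{\Psi>4\Psi(\bar F_j)\}}\rangle_j.
$$

Let $\Lambda=C_2\mathsf m^4$, with $C_2$ large. By (4.1) and (5.1), the region where $\Psi\le\Lambda$ contributes at most $C\Lambda^{1/4}\mathcal E_j$. For the remaining region, put $w=\Psi/\Lambda+|\widetilde G/\Lambda|^{4/3}$. We claim that, for a small dimensional constant $\nu_0$,

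$$
⨍_{B_{\rho_j}}\lambda\mathbf 1_{\{\Psi>\Lambda\}}\le C\Lambda^{5/4}⨍_{B_{10\rho_j}}w\mathbf 1_{\{w>\nu_0\}}. \tag{5.5}
$$

If $⨍_{B_{10\rho_j}}w\ge2\nu_0$, this follows from the first inequality in (5.2). Otherwise, there are disjoint stopping balls $B^i$ such that the $5B^i$ cover $B_{\rho_j}\cap\{\Psi>\Lambda\}$ and

$$
10B^i\subset B_{10\rho_j},\qquad⨍_{B^i}w=1,\qquad⨍_{10B^i}w\le1.
$$

By (4.12), $⨍_{5B^i}\lambda\le C\Lambda^{5/4}$. Since $\sum_i|B^i|\le2\int_{B_{10\rho_j}}w\mathbf 1_{\{w>1/2\}}$, (5.5) follows.

Now let $j>J$. For large $C_2$, the level $\Lambda$ exceeds any given multiple of $\Psi(\bar F_{j-1})+|G_{j-1}|$. Hence

$$
w\mathbf 1_{\{w>\nu_0\}}\le C\Big(\frac{b(\bar F_{j-1},F)}\Lambda+\frac{|G-G_{j-1}|^2+|S_1|^2}{\Lambda^2}+\frac{|S_2|^{4/3}}{\Lambda^{4/3}}\Big).
$$

The weight defining $\langle\cdot\rangle_{j-1}$ is constant on $B_{20\rho_j}$. We use (4.13) with $G_0=G_{j-1}$ for $S_1$ and with $G_0=0$ for $S_2$. We also use (5.1) and (5.3) at the scale $j-1$.

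After multiplication by $\mathsf m$, the contribution of $S_2$ is at most $\mathsf m^{2/3}Z_j^{4/3}$ times a factor that vanishes as $n\to\infty$. It is therefore of type $o_j$. With $C$ independent of $C_2$, we arrive at

$$
\mathsf m\Pi_j\le CC_2^{1/4}\mathsf m^2(\mathcal E_j+\mathcal E_{j-1})+CC_2^{-3/4}D_{j-1}+o_j. \tag{5.6}
$$

For the single index $j=J$ we use instead $\mathsf m\Pi_J\le C\mathsf mZ_J$. After division by $J$, its integral is at most $C/J$.

*Step 4 (Gronwall's lemma).* Insert these bounds in (5.4), sum over $j$ and divide by $J$. For large $C_2$, the terms $D_{j-1}$ are absorbed by the left side. Since $\int_0^T\mathsf m^2\le\Theta$, Gronwall's lemma gives, for a.e. $x\in\Omega^\Theta$,

$$
\sup_t\frac1J\sum_j\mathcal E_j(t,x)\le\frac{C_\Theta}J\sum_j\Big(\mathcal E_j(0,x)+\int_0^To_j\,dt\Big).
$$

By (A6) and dominated convergence, $\mathcal E_j(0)$ converges in $L^1(\Omega')$ to $\langle\Psi(\nabla\chi_0)\rangle_j-\Psi(\langle\nabla\chi_0\rangle_j)$ as $n\to\infty$. This limit tends to zero in $L^1(\Omega')$ as $j\to\infty$. Outside $\Omega^\Theta$ we use $V_j\le C$, and then we let $\Theta\to\infty$. By (5.1),

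$$
\lim_{J\to\infty}\limsup_{n\to\infty}\ \min_{J\le j\le2J}\int_0^T\!\!\int_{\Omega'}V_j=0.
$$

For $\Omega''\Subset\Omega'$ and large $j$, Jensen's inequality gives

$$
\int_{\Omega''}|F-\varphi_{\rho_j}*\varphi_{\rho_j}*F|^2\le\int_{\Omega'}V_j.
$$

For each fixed $j$, the mollified gradients converge uniformly, because $\chi_n$ does. Hence $\nabla\chi_n$ converges in $L^2((0,T)\times\Omega'')$. Since the gradients are bounded, the claim follows. $\square$

*Proof of Theorem 2.4. Step 1 (concentrations).* By Proposition 5.1, Remark 2.1(iii) and (3.3), spatial translates of $\overline c$ are close to $\overline c$ in $L^2((0,T)\times\Omega)$, uniformly in $n$. Since $|\mathcal M_\tau^{1/2}|\le C(1+\overline c)$, the fluxes are bounded in $L^2(0,T;L^1)$. By (3.2), $\int_\Omega\overline c\,v$ is then relatively compact in $L^2(0,T)$ for each smooth $v$.

These two facts give a subsequence with $\overline c\to c$ in $L^2((0,T)\times\Omega)$. The time shift $\underline c$ has the same limit. Remark 2.1(iii) now yields $\overline a\to a$ strongly in $L^2$ and weakly in $L^2(0,T;H^1)$, with $c=\mathsf c(\nabla\chi,a)$. By the trace interpolation inequality, the traces of $\overline a$ converge strongly in $L^2$. Passing to a further subsequence, we may assume that all strong convergences hold almost everywhere.

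*Step 2 (mechanical equation).* By Fatou's lemma, $\nabla\chi\in\mathsf K$ a.e. By (4.14) and Proposition 4.5, the stresses $P(\nabla\chi_n)$ are equi-integrable on $(0,T)\times\Sigma$ for every compact $\Sigma\subset\overline\Omega\setminus\Gamma_D$. By Vitali's theorem they converge there to $P(\nabla\chi)$ in $L^1$.

The viscous stress is linear in $\nabla\dot\chi_n$, with bounded coefficients that converge almost everywhere. So it converges weakly in $L^2$. The term $\partial_F\Phi_1$ converges in $L^2$, and $\mathfrak h\to0$ in $L^{4/3}$. Thus (3.1) yields (2.2).

*Step 3 (diffusion equation).* We have $\mathcal M_\tau^{1/2}\to\mathcal M^{1/2}$ in $L^2$. Along a subsequence, $\mathcal M_\tau^{1/2}\nabla\overline\mu\rightharpoonup\Xi$ in $L^2$. On $\{a>0\}$ the coefficient $\mathcal M_\tau^{1/2}\mu_I'(\overline a)$ converges almost everywhere, so Egorov's theorem gives $\Xi=\mathcal M^{1/2}\nabla\mu$ there. On $\{a=0\}$ the limit mobility vanishes. The fluxes therefore converge weakly in $L^1$ to $\mathcal M\nabla\mu$.

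On the boundary, $\sqrt\kappa\,\overline\mu$ is bounded in $L^2$ and converges almost everywhere. Hence it converges weakly to $\sqrt\kappa\,\mu$. Summation by parts in (3.2) gives (2.3).

*Step 4 (remaining assertions).* Inequality (2.4) follows from its discrete form by (A6), Fatou's lemma and weak lower semicontinuity. The integrability of $\sigma_{\rm el}$ follows from (4.14). The bi-Lipschitz bound follows from Lemma A.2 and uniform convergence. $\square$

## A Tools

We use the following theorem [FJM02, Theorem 3.1]. For a bounded Lipschitz domain $V$ and $v\in H^1(V;\mathbb R^d)$, there is $Q\in\mathrm{SO}(d)$ with

$$
\|\nabla v-Q\|_{L^2(V)}\le C\|\operatorname{dist}(\nabla v,\mathrm{SO}(d))\|_{L^2(V)}.
$$

The constant is invariant under translations and dilations of $V$. It is uniform over uniformly bi-Lipschitz images of $V$.

In the next two lemmas, $y$ is Lipschitz, $F=\nabla y\in\mathsf K$ a.e., and $\delta$ is small.

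**Lemma A.1 (Rigidity for variances).** *Let $\langle\cdot\rangle$ be the mean over a ball, the mean over a translated and dilated copy of $\mathcal C$, or the weighted mean of Section 5. For every symmetric $E_0$ with $|E_0|\le1$,*

$$
\langle|F-\langle F\rangle|^2\rangle\le C\delta^2\langle|E-E_0|^2\rangle. \tag{A.1}
$$

*Moreover, $\langle F\rangle\in\mathsf K$ and $|E(\langle F\rangle)|^2\le\langle|E|^2\rangle$.*

*Proof.* Let $U_0=(I+\delta E_0)^{1/2}$ and apply the rigidity theorem to $y(U_0^{-1}\cdot)$. Since $\det F>0$,

$$
\operatorname{dist}(FU_0^{-1},\mathrm{SO}(d))\le|U_0^{-1}F^\top FU_0^{-1}-I|\le C\delta|E-E_0|.
$$

This proves (A.1) for the unweighted means. The weight $\varphi$ is a superposition of indicator functions of balls $B_t$ with $1/2\le t\le1$. On each of them we may replace the mean by the mean over $B_{1/2}$, at the cost of a constant. Integrating in $t$ gives the weighted case.

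Next let $v=\langle|E|^2\rangle-|\langle E\rangle|^2\le1$. By (A.1) with $E_0=\langle E\rangle$,

$$
|E(\langle F\rangle)-\langle E\rangle|\le\delta^{-1}\langle|F-\langle F\rangle|^2\rangle\le C\delta v.
$$

Hence $|E(\langle F\rangle)|^2\le|\langle E\rangle|^2+C\delta v\le\langle|E|^2\rangle$. Finally, $\langle F\rangle$ lies within $C\delta$ of a rotation, so its determinant is positive. $\square$

**Lemma A.2 (Korn's inequality with rough coefficients).** *The map $y$ is bi-Lipschitz with constant $2$ on every ball $B$ with $2B\subset\Omega$. With constants independent of $y$, the following hold for $u\in H^1$.*

1. *If $y=\mathrm{id}$ and $u=0$ on $\Gamma_D$, then $\|u\|_{H^1(\Omega)}\le C\|\operatorname{sym}(F^\top\nabla u)\|_{L^2(\Omega)}$.*
2. *If $\langle\nabla u\rangle=0$ for the weighted mean of Section 5, then $\langle|\nabla u|^2\rangle\le C\langle|\operatorname{sym}(F^\top\nabla u)|^2\rangle$.*

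*Proof.* Let $x,x'\in B$. On the ball with diameter $[x,x']$, rigidity and the boundedness of $F$ give a rotation $Q$ with $⨍|F-Q|^4\le C\delta^2$. Morrey's inequality yields

$$
|y(x)-y(x')-Q(x-x')|\le C\delta^{1/2}|x-x'|.
$$

This proves the first assertion, which goes back to [Joh61].

Let $V$ be $\Omega$ or a ball in $\Omega$, and put $Z=\nabla u\,F^{-1}$. Then $\operatorname{sym}Z=F^{-\top}\operatorname{sym}(F^\top\nabla u)F^{-1}$. Take a ball $B_\rho(x)$ with $\rho=\operatorname{dist}(x,\partial V)/20$. By invariance of domain,

$$
y(B_\rho(x))\subset B_{2\rho}(y(x))\subset y(B_{5\rho}(x)).
$$

Apply the classical Korn inequality to $u\circ y^{-1}$ on the middle ball. It gives a skew matrix $A_x$ with

$$
\int_{B_\rho(x)}|Z-A_x|^2\le C\int_{B_{5\rho}(x)}|\operatorname{sym}Z|^2.
$$

Glue these matrices with a Whitney partition of unity. The resulting skew field $\tilde A$ satisfies

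$$
\|Z-\tilde A\|_{L^2(V)}+\|\operatorname{dist}(\cdot,\partial V)\nabla\tilde A\|_{L^2(V)}\le C\|\operatorname{sym}Z\|_{L^2(V)}.
$$

The Poincaré inequality with distance weight on Lipschitz domains, as used in the proof of [FJM02, Theorem 3.1], lets us replace $\tilde A$ by its mean $A$. Thus

$$
\|\nabla u-AF\|_{L^2(V)}\le C\|\operatorname{sym}(F^\top\nabla u)\|_{L^2(V)}.
$$

In case 1, this bounds $u-Ay-u_0$ in $H^1$ for some constant vector $u_0$. Its trace on $\Gamma_D$ is $-Ax-u_0$. A nonzero infinitesimal rigid motion cannot vanish on a set of positive surface measure, so $|A|+|u_0|$ obeys the same bound.

In case 2, pass to the weight $\varphi$ as in Lemma A.1. Taking the mean bounds $|A\langle F\rangle|$, and hence $|A|$. $\square$

**Lemma A.3** ([Gia83, Chapter V, Lemma 3.1]). *Let $Y\ge0$ be bounded on $[R,2R]$. Suppose that $Y(\sigma)\le\frac12Y(t)+Z(t-\sigma)^{-p}$ whenever $R\le\sigma<t\le2R$. Then $Y(R)\le C_pZR^{-p}$.*
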